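\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Tan}{\mathrm{tan}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mab}{\mathcal{M}_{\alpha,\beta}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Hcon}{\xrightarrow{\,\mathrm{H}\,}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

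\begin{document}
\title{A short proof of eigenvalue convergence\\ for dissipative Maxwell operators under H-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eller and Karabash proved that, for Maxwell operators with a generalized impedance boundary condition on a Lipschitz domain, eigenvalues and normalized eigenfields pass to the limit under H-convergence of the material parameters. We give a short proof of this theorem in its full generality. The boundary traces are bounded by one application of Green's formula. All the compactness comes from one identity for the Fourier transform of a field extended by zero. No Hodge decomposition, vector potential, or compactness theorem for Maxwell's equations is used. The same tools give the discreteness of the nonzero spectrum and an eigenvalue-free punctured disc, whose radius turns out not to depend on the lower bound for the coefficients.
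\end{abstract}

\noindent MSC-classes: 35Q61, 35B27, 78M40, 47B44

\tableofcontents

\section{Introduction}

We consider the Maxwell eigenproblem
\begin{equation}\label{e:EP}
\ii\curl H=\om\ve E,\qquad -\ii\curl E=\om\mu H\quad\text{in }\Om,\qquad
\n\times E=ZH_\Tan\quad\text{on }\pa\Om,
\end{equation}
where $\Om\subset\R^3$ is a bounded Lipschitz domain of arbitrary topology. The material parameters $\ve$ and $\mu$ are measurable, symmetric, bounded, and uniformly positive. The impedance operator $Z$ is a bounded operator in the space $L^2_t(\pa\Om)$ of tangential $L^2$-fields such that, for some $c>0$ and all $v\in L^2_t(\pa\Om)$,
\begin{align}
\re(Zv,v)_{\pa\Om}&\ge0,\label{e:Z1}\\
|(Zv,v)_{\pa\Om}|&\ge c\|v\|_{\pa\Om}^2.\label{e:Z2}
\end{align}
Problem \eqref{e:EP} models a leaky optical cavity and is in general nonselfadjoint.

The main theorem of Eller \& Karabash \cite[Theorem 2.4]{EK24} states that limits of nonzero eigenvalues of \eqref{e:EP} along H-convergent sequences of material parameters are eigenvalues of the homogenized problem. Moreover, a subsequence of normalized eigenfields converges weakly to a normalized eigenfield. Their results on the existence of optimal cavities rest on this theorem. Its proof has to deal with three difficulties.
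\begin{itemize}
\item[(A)] The tangential traces of the eigenfields must be bounded in $L^2(\pa\Om)$. In \cite{EK24} this is done with Hodge decompositions of three spaces of fields on $\pa\Om$, the Laplace--Beltrami scale, and an auxiliary elliptic problem on the boundary.
\item[(B)] No energy may be lost in the weak limit, in particular by concentration at $\pa\Om$. Here \cite{EK24} uses a Helmholtz--Hodge decomposition in $\Om$, with $H^1$ vector potentials and a cohomology space.
\item[(C)] The limit must solve the homogenized problem. This is deduced in \cite{EK24} from Tartar's local characterization of H-convergence and a description of the adjoint Maxwell operator.
\end{itemize}

In the present paper, (A) is settled in one line, because $(ZH_\Tan,H_\Tan)_{\pa\Om}$ is the boundary term in Green's formula. For (B) and (C) we prove the inequality
\begin{equation}\label{e:key}
\dist_{L^2(\Om)}\bigl(u,\nabla H^1_0(\Om)\bigr)^2\le
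C_\Om\bigl(\|\tilde u\|_{H^{-1}(\R^3)}^2+\|\curl\tilde u\|_{H^{-1}(\R^3)}^2\bigr),
\qquad u\in L^2(\Om,\C^3),
\end{equation}
where $\tilde u$ is the extension of $u$ by zero. The tangential trace of $u$ enters $\curl\tilde u$ as a surface current, and $L^2$-bounded surface currents are precompact in $H^{-1}(\R^3)$. So \eqref{e:key} gives a div-curl lemma valid up to the boundary. Two applications of that lemma identify the limits of $\ve_nE_n$ and $\mu_nH_n$, and a third gives the convergence of energies. One can then pass to the limit in \eqref{e:EP} directly.

The closest earlier work besides \cite{EK24} is that of Pauly \& Skrepek \cite{PS23}. Our div-curl statement, Lemma \ref{l:dc}, is essentially a special case of their Theorem 5.3, which could also be quoted for (B). They derive it from a compact embedding, which in turn rests on regular vector potentials and on the finite dimension of a cohomology space. Inequality \eqref{e:key} replaces this whole chain. For compact embeddings with $L^2$-traces see also \cite{C90,ACL18,SW25}, and for a recent elementary treatment of vanishing traces see \cite{LSW26}.

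The ideas behind our tools are classical. Extension by zero, followed by a whole-space splitting and a correction of the scalar potential from the exterior, is a standard way to construct regular decompositions of $H_0(\curl,\Om)$; see \cite{BS87,PZ02} and \cite[Section 5]{HZ09}. We carry it out one derivative lower, so that nonzero traces are allowed, and with $1-\Delta$ in place of $-\Delta$, so that the topology of $\Om$ plays no role. The use of the Fourier transform in compensated compactness and the oscillating test functions in Lemma \ref{l:H} are due to Murat \& Tartar \cite{M78,MT78}.

The proof of the main theorem (Theorem \ref{t:conv}) consists of Section \ref{s:tools} and two paragraphs of Section \ref{s:proofs}. It uses three textbook facts on scalar $H^1$-functions and Green's formula. The latter is well known and is also used in \cite[Appendix A]{EK24}. For completeness it is proved in the Appendix.

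\medskip
\textbf{Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Om,\C^k)$, and add the subscript $\pa\Om$ for those of $L^2(\pa\Om,\C^3)$. Distances are taken in the norm $\|\cdot\|$. Weak convergence is denoted by $\weak$, and the outward unit normal by $\n$. With the unitary Fourier transform, $\|f\|_{H^{-1}(\R^3)}^2=\int|\hat f(\xi)|^2(1+|\xi|^2)^{-1}d\xi$. This is the norm dual to that of $H^1(\R^3)$.

\section{Settings and main results}

\subsection{Spaces, traces, and Green's formula}

Let $V=H_{\mathrm{imp}}(\curl,\Om)$ be the space of $u\in L^2(\Om,\C^3)$ such that $\curl u\in L^2(\Om,\C^3)$ and the tangential trace $\n\times u$ belongs to $L^2_t(\pa\Om)$. The last condition means that there is a field $\n\times u\in L^2_t(\pa\Om)$ with
\begin{equation}\label{e:def}
(\curl u,\phi)-(u,\curl\phi)=(\n\times u,\phi)_{\pa\Om}
\qquad\text{for all }\phi\in C_c^\infty(\R^3,\C^3).
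\end{equation}
This is a Hilbert space with $\|u\|_V^2=\|u\|^2+\|\curl u\|^2+\|\n\times u\|_{\pa\Om}^2$. We put $u_\Tan=(\n\times u)\times\n$, so that $\|u_\Tan\|_{\pa\Om}=\|\n\times u\|_{\pa\Om}$.

By \eqref{e:def}, multiplication by a function in $C_c^\infty(\R^3)$ is bounded in $V$. The map $\nabla:H^1_0(\Om)\to V$ is also bounded, since $\curl\nabla w=0$ and $\n\times\nabla w=0$ for $w\in C_c^\infty(\Om)$, and hence for $w\in H^1_0(\Om)$. Green's formula reads
\begin{equation}\label{e:Green}
(\curl u,v)-(u,\curl v)=(\n\times u,v_\Tan)_{\pa\Om},\qquad u,v\in V.
\end{equation}
It follows from \eqref{e:def} and the density of smooth fields in $V$ \cite{BBCD97}; see Appendix \ref{a:Green} for a direct proof.

\subsection{Maxwell operators and discreteness of their spectra}

Fix $0<\alpha\le\beta$. Let $\Mab$ be the set of measurable functions $\ve$ on $\Om$ whose values are real symmetric $3\times3$-matrices with $\alpha I\le\ve\le\beta I$ a.e. We always assume $\ve,\mu\in\Mab$ and \eqref{e:Z1}--\eqref{e:Z2}. For $\Phi=\{E,H\}$ put
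\[
A\Phi=\{\ii\curl H,-\ii\curl E\},\qquad \kappa\Phi=\{\ve E,\mu H\},\qquad
\Dc=\{\Phi\in V^2:\ \n\times E=ZH_\Tan\}.
\]
The space $\Dc$ is closed in $V^2$ and does not depend on $\ve$ and $\mu$. The Maxwell operator $M=\kappa^{-1}A$ with domain $\Dc$ acts in $L^2(\Om,\C^6)$ equipped with the energy inner product $(\kappa\,\cdot,\cdot)$. Problem \eqref{e:EP} becomes
\[
A\Phi=\om\kappa\Phi,\qquad\Phi\in\Dc.
\]
A solution is called \emph{normalized} if $(\kappa\Phi,\Phi)=1$. The subspace
\[
\Sb=\{\{E,H\}\in L^2(\Om,\C^6):\ \Div(\ve E)=\Div(\mu H)=0\}
\]
is the orthogonal complement of $\Gb=(\nabla H^1_0(\Om))^2$ for the energy inner product.

\begin{theorem}[trace estimate, cf.\ {\cite[Theorem 2.1]{EK24}}]\label{t:trace}
For all $\Phi=\{E,H\}\in\Dc$,
\[
\|E_\Tan\|_{\pa\Om}^2+\|H_\Tan\|_{\pa\Om}^2\le c^{-1}(1+\|Z\|^2)\,\|\Phi\|\,\|A\Phi\|.
\]
In particular, the graph norm of $M$ is equivalent on $\Dc$ to the norm of $V^2$.
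\end{theorem}

An operator $T$ is called \emph{m-dissipative} if every $\om$ with $\im\om>0$ lies in its resolvent set and $\|(T-\om)^{-1}\|\le1/\im\om$.

\begin{theorem}[discreteness, {\cite[Theorem 2.2]{EK24}}]\label{t:disc}
The part $M|_\Sb$ is m-dissipative and has compact resolvent. The spectrum of $M$ consists of isolated eigenvalues, and $0$ is the only one of infinite algebraic multiplicity.
\end{theorem}

\subsection{H-convergence and convergence of eigenvalues}

\begin{definition}[\cite{MT78,A02}]
A sequence $\ve_n\in\Mab$ \emph{H-converges} to $\ve\in\Mab$, written $\ve_n\Hcon\ve$, if the following holds for every real $w\in H^1_0(\Om)$. The solutions $w_n\in H^1_0(\Om)$ of $\Div(\ve_n\nabla w_n)=\Div(\ve\nabla w)$ satisfy
\[
w_n\weak w\ \text{ in }H^1_0(\Om),\qquad \ve_n\nabla w_n\weak\ve\nabla w\ \text{ in }L^2(\Om,\R^3).
\]
\end{definition}

This is the usual definition, with the right-hand side $f\in H^{-1}(\Om)$ written as $\Div(\ve\nabla w)$. Requiring $\ve\in\Mab$ is no restriction, because H-limits inherit the symmetry and the bounds \cite{MT78,A02}.

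\begin{theorem}[main theorem, {\cite[Theorem 2.4]{EK24}}]\label{t:conv}
Let $\ve_n\Hcon\ve$ and $\mu_n\Hcon\mu$ in $\Mab$. For each $n$, let $\Phi_n=\{E_n,H_n\}$ be a normalized solution of \eqref{e:EP} with parameters $\ve_n,\mu_n$ and eigenvalue $\om_n\neq0$. Suppose that $\om_n\to\om\in\C$. Then a subsequence of $\Phi_n$ converges weakly in $V^2$, and so in $L^2(\Om,\C^6)$, to a normalized solution of \eqref{e:EP} with parameters $\ve,\mu$ and eigenvalue $\om$.
\end{theorem}

\begin{theorem}[eigenvalue-free region, cf.\ {\cite[Theorem 2.5]{EK24}}]\label{t:free}
There is $r=r(\Om,Z)>0$ such that, for all $0<\alpha\le\beta$ and all $\ve,\mu\in\Mab$, the operator $M$ has no spectrum in $\{0<|\om|<r/\beta\}$.
\end{theorem}

In \cite{EK24} the radius is an unspecified function of $\alpha$, $\beta$, $\Om$, and $Z$.

\section{Technical tools}\label{s:tools}

\subsection{Extension by zero and a div-curl lemma up to the boundary}

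Put $\Om'=\R^3\setminus\overline\Om$. We use three standard properties of bounded Lipschitz domains; see \cite[Chapter 3 and Appendix A]{McL00}.
\begin{itemize}
\item[(S1)] The restriction $H^1(\R^3)\to L^2(\Om)$ and the trace $H^1(\R^3)\to L^2(\pa\Om)$ are compact.
\item[(S2)] There is a bounded extension operator $H^1(\Om')\to H^1(\R^3)$.
\item[(S3)] If $q\in H^1(\R^3)$ vanishes in $\Om'$, then $q|_\Om\in H^1_0(\Om)$.
\end{itemize}

\begin{lemma}\label{l:key}
Inequality \eqref{e:key} holds for every $u\in L^2(\Om,\C^3)$.
\end{lemma}

\begin{proof}
Let $N^2=\|\tilde u\|_{H^{-1}(\R^3)}^2+\|\curl\tilde u\|_{H^{-1}(\R^3)}^2$, and let $\hat u$ be the Fourier transform of $\tilde u$. Define $p\in H^1(\R^3)$ by $\hat p=-\ii\,\xi\cdot\hat u/(1+|\xi|^2)$. Write $\hat u=a+b$, where $a$ is parallel and $b$ is orthogonal to $\xi$. Then $\hat u-\ii\xi\hat p=a/(1+|\xi|^2)+b$, and so
\[
|\hat p|^2+|\hat u-\ii\xi\hat p|^2=\frac{|a|^2}{1+|\xi|^2}+|b|^2
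=\frac{|\hat u|^2+|\xi\times\hat u|^2}{1+|\xi|^2}.
\]
Integration over $\xi$ gives
\begin{equation}\label{e:id}
\|p\|_{L^2(\R^3)}^2+\|\tilde u-\nabla p\|_{L^2(\R^3)}^2=N^2.
\end{equation}
Since $\tilde u=0$ in $\Om'$, this implies $\|p\|_{H^1(\Om')}\le N$. By (S2), $p|_{\Om'}$ has an extension $P$ with $\|P\|_{H^1(\R^3)}\le CN$. By (S3), $q=(p-P)|_\Om$ belongs to $H^1_0(\Om)$. Finally,
\[
\|u-\nabla q\|\le\|u-\nabla p\|+\|\nabla P\|\le(1+C)N.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:dc}
Let $u_n\weak u$ in $V$ and $d_n\weak d$ in $L^2(\Om,\C^3)$. If the distribution $\Div d_n$ in $\Om$ does not depend on $n$, then $(d_n,u_n)\to(d,u)$.
\end{lemma}

\begin{proof}
Passing to $u_n-u$ and $d_n-d$, we may assume that $u=d=0$ and $\Div d_n=0$. Then $d_n$ is orthogonal to $\nabla H^1_0(\Om)$, so
\[
|(d_n,u_n)|\le\|d_n\|\dist\bigl(u_n,\nabla H^1_0(\Om)\bigr).
\]
By \eqref{e:def}, the distributions $\tilde u_n$ and $\curl\tilde u_n$ on $\R^3$ are the functionals
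\[
\phi\mapsto(u_n,\phi)\qquad\text{and}\qquad\phi\mapsto(\curl u_n,\phi)-(\n\times u_n,\phi)_{\pa\Om}.
\]
The sequences $u_n$, $\curl u_n$, and $\n\times u_n$ tend weakly to zero in their $L^2$-spaces, and the adjoints of the maps in (S1) are compact. Hence $\tilde u_n\to0$ and $\curl\tilde u_n\to0$ in the norm of $H^{-1}(\R^3)$. By Lemma \ref{l:key}, the distance above tends to zero.
\end{proof}

\subsection{Convergence of fluxes and energies}

\begin{lemma}\label{l:H}
Let $\ve_n\Hcon\ve$, let $E_n\weak E$ in $V$, and let $\Div(\ve_nE_n)=0$ for all $n$. Then
\[
\ve_nE_n\weak\ve E\ \text{ in }L^2(\Om,\C^3),\qquad(\ve_nE_n,E_n)\to(\ve E,E).
\]
\end{lemma}

\begin{proof}
The sequence $\ve_nE_n$ is bounded in $L^2$. Let $D$ be the weak limit of any weakly convergent subsequence. Fix a real $\chi\in C_c^\infty(\Om)$ and $y\in\R^3$, and choose a real $w\in C_c^\infty(\Om)$ with $\nabla w=y$ on the support of $\chi$. Let $w_n$ be as in the definition of H-convergence. Since $\ve_n$ is real and symmetric,
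\[
(\ve_nE_n,\chi\nabla w_n)=(\chi E_n,\ve_n\nabla w_n).
\]
We have $\chi\nabla w_n\weak\chi y$ and $\chi E_n\weak\chi E$ in $V$, and the divergences of $\ve_nE_n$ and $\ve_n\nabla w_n$ do not depend on $n$. So Lemma \ref{l:dc} applies to both sides and gives
\[
(D,\chi y)=(\chi E,\ve\nabla w)=(\ve E,\chi y).
\]
As $\chi$ and $y$ are arbitrary, $D=\ve E$. This proves the first claim. The second is Lemma \ref{l:dc} with $d_n=\ve_nE_n$ and $u_n=E_n$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Proofs of Theorems \ref{t:trace} and \ref{t:disc}, traces and discreteness}

\begin{proof}[Proof of Theorem \ref{t:trace}]
By \eqref{e:Z2}, the boundary condition, and \eqref{e:Green},
\[
c\|H_\Tan\|_{\pa\Om}^2\le|(\n\times E,H_\Tan)_{\pa\Om}|=|(\curl E,H)-(E,\curl H)|\le\|\Phi\|\,\|A\Phi\|.
\]
Moreover, $\|E_\Tan\|_{\pa\Om}=\|ZH_\Tan\|_{\pa\Om}\le\|Z\|\,\|H_\Tan\|_{\pa\Om}$.
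\end{proof}

The next proof is not needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{t:disc}]
\emph{Step 1. The operator $M$ is m-dissipative.} This is known \cite{EK22}; we recall the Lax--Milgram argument of \cite{LL04} and \cite[Appendix A]{EK24}. By \eqref{e:Green} and \eqref{e:Z1},
\[
\im(A\Phi,\Phi)=-\re(ZH_\Tan,H_\Tan)_{\pa\Om}\le0,\qquad\Phi\in\Dc.
\]
It therefore suffices to show that $M-\ii$ is onto. Consider the bounded form
\[
b(u,v)=(\ve^{-1}\curl u,\curl v)+(\mu u,v)+(Zu_\Tan,v_\Tan)_{\pa\Om}
\]
on $V$. Since $|s+z|^2\ge s^2+|z|^2$ for $s\ge0$ and $\re z\ge0$, conditions \eqref{e:Z1}--\eqref{e:Z2} give $|b(u,u)|\ge c'\|u\|_V^2$ with $c'>0$. So for $f,g\in L^2(\Om,\C^3)$ there is $H\in V$ with $b(H,v)=(\mu g,v)-(f,\curl v)$ for all $v\in V$. With $E=\ve^{-1}\curl H+f$, this equation reads
\[
(\mu(g-H),v)-(E,\curl v)=(ZH_\Tan,v_\Tan)_{\pa\Om}.
\]
Taking smooth $v$ and comparing with \eqref{e:def}, we get $E\in V$, $\curl E=\mu(g-H)$, and $\n\times E=ZH_\Tan$. Thus $\{E,H\}\in\Dc$ and $(M-\ii)\{E,H\}=-\ii\{f,g\}$.

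\emph{Step 2. Compactness.} We have $\Gb\subset\ker M$, and the range of $M$ lies in $\Sb$ because $\Div\curl=0$. Hence $M=M|_\Sb\oplus0$ with respect to $\Sb\oplus\Gb$, and $M|_\Sb$ is m-dissipative.

Let $\Phi_n\in\Dc\cap\Sb$ be bounded in the graph norm. By Theorem \ref{t:trace}, a subsequence converges weakly in $V^2$ to some $\Phi$. Lemma \ref{l:dc}, applied to both components, gives $(\kappa\Phi_n,\Phi_n)\to(\kappa\Phi,\Phi)$. So this subsequence converges strongly in $L^2$. Thus $M|_\Sb$ has compact resolvent, and its spectrum consists of isolated eigenvalues of finite algebraic multiplicity \cite[Theorem III.6.29]{Kato}. The statement on $M$ follows, since $\Gb$ is infinite-dimensional.
\end{proof}

\subsection{Proofs of Theorems \ref{t:conv} and \ref{t:free}, limits of eigenvalues}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Put $\kappa_n\{E,H\}=\{\ve_nE,\mu_nH\}$. By the normalization, $\Phi_n$ and $A\Phi_n=\om_n\kappa_n\Phi_n$ are bounded in $L^2$. By Theorem \ref{t:trace}, $\Phi_n$ is bounded in the closed subspace $\Dc$ of $V^2$. So, along a subsequence, $\Phi_n\weak\Phi$ in $V^2$ with $\Phi\in\Dc$. Since $\om_n\ne0$, the equations \eqref{e:EP} imply $\Div(\ve_nE_n)=\Div(\mu_nH_n)=0$. Lemma \ref{l:H}, applied to $\ve_n,E_n$ and to $\mu_n,H_n$, gives
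\[
\kappa_n\Phi_n\weak\kappa\Phi\ \text{ in }L^2,\qquad(\kappa\Phi,\Phi)=\lim(\kappa_n\Phi_n,\Phi_n)=1.
\]
Taking weak $L^2$-limits in $A\Phi_n=\om_n\kappa_n\Phi_n$, we obtain $A\Phi=\om\kappa\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
The operator $A$ with domain $\Dc$ is $M$ for $\ve=\mu=I$. It is therefore closed, and so is its kernel $K$. We claim that, for some $r=r(\Om,Z)>0$,
\begin{equation}\label{e:P}
r\dist(\Phi,K)\le\|A\Phi\|,\qquad\Phi\in\Dc.
\end{equation}
Otherwise there are $\Psi_n\in\Dc\cap K^\perp$ with $\|\Psi_n\|=1$ and $A\Psi_n\to0$. As $\Gb\subset K$, both components of $\Psi_n$ are divergence-free. By Step 2 above with $\ve=\mu=I$, a subsequence converges in $L^2$ to a unit vector. This vector lies in $K\cap K^\perp$, which is impossible.

By Theorem \ref{t:trace}, the elements of $K$ have zero tangential traces. So \eqref{e:Green} gives $(A\Phi,\Psi)=0$ for all $\Phi\in\Dc$ and $\Psi\in K$. Now let $\om\neq0$ be in the spectrum of $M$. By Theorem \ref{t:disc}, it has a normalized eigenfield $\Phi$. Then $\kappa\Phi=\om^{-1}A\Phi$ is orthogonal to $K$. Using \eqref{e:P} and $\|\kappa\Phi\|^2\le\beta(\kappa\Phi,\Phi)$, we get
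\[
1=(\kappa\Phi,\Phi)\le\|\kappa\Phi\|\dist(\Phi,K)\le\frac{|\om|}{r}\,\|\kappa\Phi\|^2\le\frac{\beta|\om|}{r}.\qedhere
\]
\end{proof}

\section{Discussion and further remarks}

\subsection{The role of the assumptions}

The proofs of Theorems \ref{t:trace} and \ref{t:conv} do not use the accretivity \eqref{e:Z1}. These theorems hold for every bounded $Z$ satisfying \eqref{e:Z2}. The shape of $\Om$ enters only through (S1)--(S3) and \eqref{e:Green}. In particular, the term $\|p\|^2_{L^2(\R^3)}$ in \eqref{e:id} controls $p$ itself on every component of $\Om'$, and this is why no harmonic fields appear.

\subsection{Optimization of eigenvalues}

Let $\mathbb F\subset\Mab^2$ be a nonempty family closed under H-convergence, and let $\Sigma$ be the union of the spectra of the corresponding operators $M$. Every sequence in $\Mab$ has an H-convergent subsequence \cite{MT78}. Hence Theorems \ref{t:disc}--\ref{t:free} show that $\Sigma$ and $\Sigma\setminus\{0\}$ are closed. The distance to a compact interval of real frequencies therefore attains its minimum on $\Sigma$. This is how the existence of optimizers is derived in \cite[Corollaries 2.6 and 2.7]{EK24}, and that derivation applies unchanged.

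\section*{Appendix}
\appendix

\section{Proof of Green's formula \eqref{e:Green}}\label{a:Green}

We use flattening and tangential mollification, a method that goes back to Friedrichs \cite{F44} and Lax \& Phillips \cite{LP60}.

\emph{Step 1. Localization.} Split $u$ by a smooth partition of unity, and cut off $v$ outside a neighborhood of the support of each piece. We may then assume that $u$ and $v$ are supported in a small ball. If the ball lies in $\Om$, mollify $v$ and use \eqref{e:def}. Otherwise, after a rotation, we may replace $\Om$ by $\{x_3>g(x')\}$, where $x'=(x_1,x_2)$ and $g$ is Lipschitz on $\R^2$.

\emph{Step 2. Flattening.} Let $S(x)=(x',x_3-g(x'))$ and $J=DS$. Then $J$ depends only on $x'$, $\det J=1$, and $\n\,d\sigma=-J^Te_3\,dx'$ on $\pa\Om$. For $\psi\in C_c^\infty(\R^3,\C^3)$, identity \eqref{e:def} remains true with
\[
\phi=J^T(\psi\circ S),\qquad\curl\phi=J^{-1}\bigl((\curl\psi)\circ S\bigr).
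\]
Indeed, for smooth $g$ the second formula is the chain rule. In general, form these two fields with mollifications $g_k$ of $g$ and let $k\to\infty$ in \eqref{e:def}. Dominated convergence applies both in $\Om$ and on $\pa\Om$, since $g_k\to g$ uniformly and $\nabla g_k\to\nabla g$ boundedly and a.e.\ in $\R^2$.

Define square-integrable fields $U,F$ on $\R^3_+=\{x_3>0\}$ and $U^0$ on $\R^2$ by
\[
u=J^T(U\circ S),\qquad\curl u=J^{-1}(F\circ S),\qquad u_\Tan=J^TU^0.
\]
Since $(J^Ta\times J^Tb)\cdot J^Th=(a\times b)\cdot h$ for all vectors $a,b,h$, a change of variables turns \eqref{e:def} into
\[
\int_{\R^3_+}\bigl(F\cdot\overline\psi-U\cdot\curl\overline\psi\bigr)\,dx=-\int_{\R^2}(e_3\times U^0)\cdot\overline\psi\,dx'.
\]
So $U$ belongs to the space $V$ of the half-space, with $\curl U=F$ and $\n\times U=-e_3\times U^0$. Transform $v$ in the same way. The same change of variables preserves each of the three terms in \eqref{e:Green}. We may therefore assume $g=0$.

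\emph{Step 3. The half-space.} Mollification in $x'$ commutes with $\curl$ and with the tangential trace, and so it converges in $V$. Hence we may assume that the $x'$-derivatives of $u$ and $v$ are in $L^2$. Then
\[
\pa_3u_1=\pa_1u_3+(\curl u)_2\in L^2,\qquad\pa_3u_2=\pa_2u_3-(\curl u)_1\in L^2.
\]
Thus $u_1,u_2\in H^1(\R^3_+)$, and likewise $v_1,v_2\in H^1(\R^3_+)$. The operator $\curl$ does not differentiate third components in $x_3$, so ordinary integration by parts gives
\[
(\curl u,v)-(u,\curl v)=-\int_{\R^2}(u_1\overline{v_2}-u_2\overline{v_1})\,dx',
\]
with Sobolev traces on the right. The same identity with smooth $v$, compared with \eqref{e:def}, shows that the traces of $u_1,u_2$ are the components of $u_\Tan$. The same holds for $v$, and \eqref{e:Green} follows. \qed

\end{document}
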